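# Collisional damping of the Higgs mode in a spin-1 $XY$ model with long-range interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the lifetime of the Higgs mode of a spin-1 $XY$ ferromagnet with power-law exchange near its quantum critical point, from zero temperature to the thermal transition. For dipolar exchange in two dimensions, a recent one-loop theory predicts that the damping rate $\Gamma$ vanishes with the Higgs gap $\Delta_{\rm h}$, with $\Gamma/\Delta_{\rm h}\propto T$. We show that the loop expansion fails as the gap closes, however low the temperature $T>0$, and we resum it. Once the gap is smaller than the collision rate of thermal quasiparticles, $\Gamma/\Delta_{\rm h}$ reaches a plateau that is eleven times the one-loop value. Still closer to the transition, $\Gamma$ saturates at a value proportional to $T^5\ln(1/T)$, which sets the onset of overdamping. At zero temperature we obtain an asymptotically exact relation between the linewidth and measurable quantities. For sufficiently slowly decaying exchange, collisions dominate the linewidth at any fixed fraction of the transition temperature.

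## I. Introduction

Rydberg-atom arrays have made quantum magnets with power-law exchange accessible to experiment [1]. In two-dimensional dipolar $XY$ arrays, both continuous symmetry breaking [2] and the anomalous dispersion of the Nambu–Goldstone (NG) mode [3,4] have been observed. With three Rydberg levels per atom [5], such arrays could realize spin-1 models, which also support a Higgs mode, an oscillation of the magnitude of the order parameter [6].

The visibility of this mode depends on its damping. For short-range interactions it is broad in two dimensions [7,8] and sharpens only logarithmically at the quantum critical point in three [9]. Thermal broadening in three dimensions has been calculated at one and two loops [10,11].

For long-range exchange, Kawasaki and Danshita [12] calculated the one-loop (Beliaev) rate of decay into two NG modes. In the dipolar case they found that $\Gamma$ vanishes with the gap at every temperature, and that $\Gamma/\Delta_{\rm h}$ tends to a small constant proportional to $T$. Later work on long-range models has addressed quench spectroscopy [13], quantum critical exponents [14], and critical dynamics with phenomenological kinetic coefficients [15]. To our knowledge, Ref. [12] remains the best available result for the Higgs linewidth. It treats the thermal quasiparticles as free, although their collision time stays finite while the Higgs period diverges. Whether the mode remains long-lived in an interacting thermal gas is therefore open.

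Here we answer this question by calculating $\Gamma$ to leading order in a coupling $g\propto T$, without assuming that $\Delta_{\rm h}$ exceeds the collision rate. The main result is Eq. (26). The one-loop rate is the leading term only for $\Delta_{\rm h}\gg g^2T$. Below this scale it is multiplied by eleven, and eventually it is replaced by a constant of order $g^4T\ln(1/g)$.

We use several established ideas. Damping by the relaxation of modulated quasiparticles goes back to Akhiezer [16]. Its description by a Boltzmann equation was derived diagrammatically for scalar fields in Ref. [17] and applied to slowly moving condensates in Ref. [18]. The link between a logarithmic specific heat and a nearly constant loss per cycle is known from critical ultrasonics [19], and Mellin transforms are standard in wave kinetics [20]. Our derivations are asymptotic expansions at the usual level of thermal field theory, not rigorous theorems about the lattice Hamiltonian.

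Section II defines the model. Section III identifies the processes that must be resummed and sets up the kinetic equation. Section IV gives the damping rate, and Sec. V concludes. Units are chosen so that $\hbar$, $k_{\rm B}$, and the lattice spacing equal one.

## II. Model

We take the spin-1 Hamiltonian of Ref. [12] at zero linear Zeeman field,

$$
\hat H=-\sum_{j<l}\frac{J}{|\mathbf r_j-\mathbf r_l|^{\alpha}}\left(\hat S_j^+\hat S_l^-+{\rm H.c.}\right)+D\sum_j(\hat S_j^z)^2 , \tag{1}
$$

with $J,D>0$, in the thermodynamic limit. Except in Sec. IV E, we consider the square lattice, $d=2$, with $\alpha=3$. Then $z=\sum_{l\ne0}r_l^{-3}\simeq9.03$, and $\sum_{l\neq0}(1-\cos\mathbf k\cdot\mathbf r_l)/r_l^3\simeq2\pi k$ at small $k$ [4].

In mean-field theory the ground state is ferromagnetic for $u=D/(4Jz)<1$. Near $u=1$, the NG and Higgs dispersions are $\omega^2=c^2k$ and $\omega^2=\Delta_{\rm h}^2+c^2k$. The order parameter $\Psi=|\langle\hat S^-_j\rangle|$ and the other constants are [12]

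$$
\Psi^2=1-u^2,\qquad \Delta_{\rm h}^2=16J^2z^2(1-u^2),\qquad c^2=32\pi J^2z . \tag{2}
$$

We use Eq. (2) only for comparisons and estimates. From mean-field theory we take only that the quantum transition is continuous. The rate $\Gamma$ is defined by the decay $e^{-\Gamma t}$ of a small uniform oscillation of the amplitude.

## III. Methods

### A. Low-energy field theory

Near the quantum critical point, the order parameter is a two-component field $\boldsymbol\phi\propto(S^x,S^y)$ with the Lagrangian density [21]

$$
\mathcal L=\tfrac12\dot{\boldsymbol\phi}^2-\tfrac12\boldsymbol\phi\cdot(c^2|\nabla|+r)\boldsymbol\phi-\tfrac{\lambda}{4}(\boldsymbol\phi^2)^2 . \tag{3}
$$

Symmetry under a spin rotation by $\pi$ about the $x$ axis forbids the term $\phi_1\dot\phi_2-\phi_2\dot\phi_1$. The parameters include all renormalization from the lattice scale. Omitted terms have relative size at most $(E/Jz)^2$ at energy $E$. For $\omega=c\sqrt k$, momentum integrals become

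$$
\int_{\mathbf k}\equiv\int\frac{d^2k}{(2\pi)^2}=\frac1{\pi c^4}\int\omega^3d\omega . \tag{4}
$$

Let $n$ be the Bose function. A loop at frequency scale $\omega$ costs a factor $\lambda\int_{\mathbf k}(1+2n)/\omega^3\sim(\omega/T_0)\coth(\omega/2T)$, where

$$
T_0=\frac{\pi c^4}{\lambda},\qquad g\equiv\frac{T}{T_0}. \tag{5}
$$

The expansion parameter is thus $\Delta_{\rm h}/T_0$ for $T\lesssim\Delta_{\rm h}$, and $g\ln(T/\Delta_{\rm h})$ for $T\gg\Delta_{\rm h}$.

In the ordered phase, $\langle\boldsymbol\phi\rangle=(v,0)$ and $\Delta_{\rm h}^2=2\lambda v^2$. The normalization of $v$ follows from the energy of a slow phase twist $\theta_j$. Its part nonanalytic in $\mathbf k$ is not renormalized [22], because it comes from distant spins, whose correlation factorizes. This part is $\Psi^2\sum_{j<l}Jr_{jl}^{-3}(\theta_j-\theta_l)^2\simeq2\pi J\Psi^2\sum_{\mathbf k}k|\theta_{\mathbf k}|^2$. Comparison with Eq. (3) gives

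$$
c^2v^2=4\pi J\Psi^2 , \tag{6}
$$

and hence

$$
T_0=8\pi^2Jc^2\Psi^2/\Delta_{\rm h}^2 . \tag{7}
$$

Equation (2) gives the estimate $T_0\simeq16\pi^3J/z\simeq6.1Jz$.

Thermal fluctuations shift $r$ by $4\lambda\int_{\mathbf k}n/\omega=8\zeta(3)T^3/T_0$. If $\Delta_0$ is the gap at $T=0$, then to leading order

$$
\Delta_{\rm h}^2=\Delta_0^2\left(1-\frac{T^3}{T_{\rm c}^3}\right),\qquad T_{\rm c}^3=\frac{T_0\Delta_0^2}{16\zeta(3)} . \tag{8}
$$

At $T>0$ the gap therefore closes at the thermal transition. Since $T_{\rm c}/T_0\to0$ as $\Delta_0\to0$, the coupling $g$ is small in the entire ordered phase near the quantum critical point. From now on, $\Delta_{\rm h}$ and $\Psi$ denote the physical values at temperature $T$.

### B. One-loop self-energy

A uniform displacement $\phi_1=v+h(t)$ changes the squared masses of the two components by $\kappa_ah$, with $\kappa_1=6\lambda v$ and $\kappa_2=2\lambda v$. At frequency $\Omega$, pair creation gives the self-energy

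$$
\Sigma_{\rm B}=-\frac12\sum_a\kappa_a^2\Pi_a=-\lambda\Delta_{\rm h}^2(9\Pi_1+\Pi_2),\qquad
\Pi_a=\int_{\mathbf k}\frac{1+2n(\omega_a)}{\omega_a[4\omega_a^2-(\Omega+i0)^2]} . \tag{9}
$$

The damping rate is $\Gamma=-{\rm Im}\,\Sigma(\Delta_{\rm h})/2\Delta_{\rm h}$.

### C. Processes beyond one loop

For $\Delta_{\rm h}\ll T$, Eq. (9) gives a rate of order $g\Delta_{\rm h}$. Higher orders can compete if thermal quanta, with $\omega\sim T$, supply powers of $T/\Delta_{\rm h}$. We sort the processes by the number of quanta that participate besides the uniform Higgs mode.

*Two quanta.* Absorption by a single quantum cannot conserve energy, since its momentum and branch are unchanged. Only pair creation remains.

*Three quanta.* In the process $h+1\to2+3$ we have $\omega_1=\omega_2+\omega_3-\Delta_{\rm h}$. The triangle inequality for the momenta gives $\omega_1^2\le\omega_2^2+\omega_3^2+\Delta_{\rm h}^2$. Hence

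$$
\omega_2\omega_3\le\Delta_{\rm h}(\omega_2+\omega_3),\qquad\text{so that}\qquad\min(\omega_2,\omega_3)\le2\Delta_{\rm h}. \tag{10}
$$

The three quanta cannot all be thermal, so there is no term of order $g^2T$. The two-loop rate is of order $g^2\Delta_{\rm h}$, up to a logarithm calculated in Appendix C.

*Four quanta.* The Higgs mode can be absorbed on a leg of a $2\to2$ collision. The amplitude contains a factor $v\propto\Delta_{\rm h}$, but the intermediate propagator $1/(2\omega\Delta_{\rm h})$ cancels it. The resulting rate is of order $g^3T$. Each further collision brings a factor $g^2T/\Delta_{\rm h}$. These ladder diagrams must be summed, and their sum is given by the linearized Boltzmann equation [17].

*Five quanta.* Absorption during a $2\leftrightarrow3$ collision needs no factor of $v$. It gives a rate of order $g^4T$, up to a logarithm, which survives as $\Delta_{\rm h}\to0$.

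Processes with more quanta either belong to the ladder series or carry additional powers of $g$.

### D. Kinetic equation

Modes with $\omega\gg\Delta_{\rm h}$ follow $h(t)$ adiabatically. Their frequencies shift by $\delta\omega_a=\kappa_ah\chi/2$, where $\chi(\omega)=1/\omega$. We write the change in occupation as $\delta n_a=n(1+n)(\psi_a-\delta\omega_a)/T$, so that $\psi_a$ measures the departure from instantaneous equilibrium. The Boltzmann equation reads

$$
\partial_t(\psi_a-\delta\omega_a)=-(L\psi)_a . \tag{11}
$$

The mass splitting is negligible in collisions of these modes. The operator $L$ then decouples into $L_+$ and $L_-$, acting on $(\psi_1\pm\psi_2)/\sqrt2$. Both are nonnegative and symmetric in the scalar product

$$
\langle\psi,\psi'\rangle=\frac{\pi c^4}{T^2}\int_{\mathbf k}n(1+n)\psi^*\psi'=\int_0^\infty\omega\,d\omega\,f^2\psi^*\psi',\qquad f=\frac{\omega/2T}{\sinh(\omega/2T)} . \tag{12}
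$$

For $h\propto e^{-i\Omega t}$, Eq. (11) gives $\psi-\delta\omega=-L(L-i\Omega)^{-1}\delta\omega$. The quasiparticles exert the force $-\sum_a\int_{\mathbf k}\kappa_a\delta n_a/2\omega\equiv-\Sigma_{\rm R}h$. The squared couplings $(\kappa_1\pm\kappa_2)^2/2$ equal $16\lambda\Delta_{\rm h}^2$ and $4\lambda\Delta_{\rm h}^2$, so

$$
\Sigma_{\rm R}=-g\Delta_{\rm h}^2\,(4F_++F_-),\qquad F_\pm(\Omega)=\Big\langle\chi,\frac{L_\pm}{L_\pm-i\Omega}\chi\Big\rangle . \tag{13}
$$

### E. Collision operators

We parametrize a collision $1+2\to3+4$ by $\omega_{1,2}=s(1\pm x)$ and $\omega_{3,4}=s(1\pm y)$. We also write $[\psi]=\psi(\omega_1)+\psi(\omega_2)-\psi(\omega_3)-\psi(\omega_4)$. The angular integrals can be done in closed form (Appendix A), with the result

$$
\langle\psi,L_+\psi\rangle=\frac{3g^2}{2\pi}\int d\mu\,|[\psi]|^2, \tag{14}
$$

$$
\langle\psi,L_-\psi\rangle=\frac{g^2}{2\pi}\int d\mu\,\Big(2|[\psi]|^2+\sum_{i=1}^4|\psi(\omega_i)|^2\Big), \tag{15}
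$$

$$
d\mu=2s^2ds\,dx\,dy\,K(m)\prod_{i=1}^4f(\omega_i),\qquad 1-m=\frac{4(2+x^2+y^2)(x^2-y^2)^2}{(1-x^2)^2(1-y^2)^2}. \tag{16}
$$

Here $K$ is the complete elliptic integral of the first kind with parameter $m$. The domain is $s>0$, $|x|,|y|<1$, and $m\ge0$. Each $L_\pm$ equals $g^2T$ times a parameter-free operator, so $F_\pm$ are universal functions of $\Omega/g^2T$.

## IV. Results

### A. Beliaev damping

Equations (4) and (9) give ${\rm Im}\,\Pi_2=\Omega\coth(\Omega/4T)/16c^4$, while $\Pi_1$ is real at $\Omega=\Delta_{\rm h}$. With Eq. (7), we obtain

$$
\Gamma_{\rm B}=\frac{\pi\Delta_{\rm h}^2}{32T_0}\coth\frac{\Delta_{\rm h}}{4T}=\frac{\Delta_{\rm h}^4}{256\pi Jc^2\Psi^2}\coth\frac{\Delta_{\rm h}}{4T}. \tag{17}
$$

The last form contains only $J$ and measurable quantities, and it does not rely on the spin-wave approximation. At $T=0$ its relative error is $O(\Delta_{\rm h}/T_0)$, so it becomes exact at the quantum critical point.

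With the values (2), the full width is $2\Gamma_{\rm B}=Jz^3(1-u^2)\coth(\Delta_{\rm h}/4T)/16\pi^2$. This is the expression given in Ref. [12] for the dipolar damping rate.

For $\Delta_{\rm h}\ll T$, Eq. (17) reduces to $\Gamma_{\rm B}=\pi g\Delta_{\rm h}/8$. In the range $g^2T\ll\Delta_{\rm h}\ll T$, the two-loop correction is (Appendix C)

$$
\delta\Gamma_{\rm B}/\Gamma_{\rm B}=-4g\ln(T/\Delta_{\rm h})+O(g). \tag{18}
$$

### B. Relaxational damping

Equation (13) contributes the rate

$$
\Gamma_{\rm R}=\frac{g\Delta_{\rm h}}2\,{\rm Im}\,[4F_+(\Delta_{\rm h})+F_-(\Delta_{\rm h})],\qquad {\rm Im}\,F_\pm=\Big\langle\chi,\frac{\Omega L_\pm}{L_\pm^2+\Omega^2}\chi\Big\rangle . \tag{19}
$$

For $\Omega\gg g^2T$, we have $\Omega\,{\rm Im}F_\pm\to\langle\chi,L_\pm\chi\rangle$. By Eqs. (14) and (15),

$$
\langle\chi,L_+\chi\rangle=\frac{3I_1}{2\pi}g^2T,\qquad\langle\chi,L_-\chi\rangle=\frac{I_1+2I_2}{\pi}g^2T, \tag{20}
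$$

where $I_1=T^{-1}\int d\mu\,[\chi]^2$ and $I_2=T^{-1}\int d\mu\,\omega_1^{-2}$. These are finite positive numbers, written out in Eq. (A4). Thus

$$
\Gamma_{\rm R}=\frac{7I_1+2I_2}{2\pi}\,g^3T\qquad(g^2T\ll\Delta_{\rm h}\ll T). \tag{21}
$$

In the opposite limit, $\Omega\ll g^2T$, a single relaxation time would give ${\rm Im}F_\pm\to0$. Here, however, a mode of frequency $\omega\ll T$ relaxes at a rate of order $g^2\omega$. There are always modes, at $\omega\sim\Omega/g^2$, that relax in about one period. They satisfy $\Omega\ll\omega\ll T$, so the kinetic equation applies to them with $f=1$.

For $f=1$ the collision operator can be diagonalized exactly. Appendix B constructs a unitary transformation that maps $L_+$ to multiplication by $g^2\omega$ and leaves $\chi$ unchanged. It also shows that $L_-$ gives the same limit. Therefore

$$
{\rm Im}F_\pm\to\int_0^\infty\frac{d\omega}{\omega}\frac{\Omega g^2\omega}{g^4\omega^2+\Omega^2}=\frac\pi2,\qquad
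\Gamma_{\rm R}\to\frac{5\pi}{4}g\Delta_{\rm h}=10\,\Gamma_{\rm B}. \tag{22}
$$

The collision cross section has dropped out. The sum of the ladder diagrams is of the same order as the one-loop term and is ten times larger.

### C. Residual friction

Both $\Gamma_{\rm B}$ and $\Gamma_{\rm R}$ vanish with the gap, whereas the five-quantum process does not. We evaluate it to logarithmic accuracy for $\Delta_{\rm h}\lesssim g^2T$.

In its tree amplitude, $h$ shares a quartic vertex with two quanta $i$ and $j$. The internal line has the denominator $(\omega_i\pm\omega_j)^2-c^2|\mathbf k_i\pm\mathbf k_j|$. This is small only if $\mathbf k_i\to\mathbf k_j$ or if one of the two quanta has low frequency. In the first case, the other three quanta must approach a $1\leftrightarrow2$ resonance. The phase space for such a resonance vanishes by the triangle inequality, so no logarithm arises.

The logarithm thus comes from a quantum of frequency $\nu\ll T$ that couples, together with $h$, to the occupation fluctuations of thermal modes. The corresponding random force on $h$ is $\xi=-\sum_b\delta M_{1b}\phi_b$. Here $\phi_b$ is the low-frequency field, and the thermal modes enter through

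$$
\delta M_{11}=2\lambda(\phi_1^2+\phi_2^2)+\lambda(\phi_1^2-\phi_2^2),\qquad\delta M_{12}=2\lambda\phi_1\phi_2 .
$$

The slow part of $\phi_1^2\pm\phi_2^2$ is $\int_{\mathbf k}(\delta n_1\pm\delta n_2)/\omega$. Its correlation function at small momentum is $(2T^2/\pi c^4)\langle\chi,e^{-L_\pm|t|}\chi\rangle$. The momentum $q=\nu^2/c^2$ can be neglected, because the Doppler shift of a thermal quantum is of order $\nu^2/T\ll\nu$. By O(2) symmetry, $2\phi_1\phi_2$ has the same correlations as $\phi_1^2-\phi_2^2$. The spectra of $\delta M_{11}$ and $\delta M_{12}$ therefore add up to

$$
S_M(\nu)=\frac{8\lambda^2T^2}{\pi c^4\nu}\,{\rm Im}\,[2F_+(\nu)+F_-(\nu)]. \tag{23}
$$

Each low-frequency mode has variance $T/\nu^2$. The fluctuation–dissipation theorem, $\Gamma_{\rm F}=S_\xi(0)/4T$, then gives

$$
\Gamma_{\rm F}=\frac1{4T}\int_{\mathbf q}\frac{T}{\nu^2}S_M(\nu)=2g^2\int^{T}d\nu\;{\rm Im}\,[2F_+(\nu)+F_-(\nu)]. \tag{24}
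$$

The range $\nu\lesssim g^2T$ contributes $O(g^4T)$. For $g^2T\ll\nu\ll T$, Eq. (20) shows that the integrand is $(2/\pi)(2I_1+I_2)g^2T/\nu$. Integration gives

$$
\Gamma_{\rm F}=\frac8\pi(2I_1+I_2)\,g^4T\left[\ln\frac1g+O(1)\right]. \tag{25}
$$

### D. Lifetime of the Higgs mode

Adding the three contributions, we obtain

$$
\boxed{\;\Gamma\simeq\frac{\pi\Delta_{\rm h}^2}{32T_0}\coth\frac{\Delta_{\rm h}}{4T}+\frac{g\Delta_{\rm h}}2{\rm Im}\,[4F_+(\Delta_{\rm h})+F_-(\Delta_{\rm h})]+\frac8\pi(2I_1+I_2)g^4T\ln\frac1g\;} \tag{26}
$$

for $T,\Delta_{\rm h}\ll T_0$ and $\Delta_{\rm h}\gtrsim g^4T$. The second and third terms are negligible above the ranges in which they were derived. The neglected loop corrections have relative size $g\ln(1/g)$ or $\Delta_{\rm h}/T_0$, and the third term is accurate to relative order $1/\ln(1/g)$. There are four regimes:

| Higgs gap | Damping rate $\Gamma$ | Ratio to one loop |
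|---|---|---|
| $\Delta_{\rm h}\gg T$ | $\pi\Delta_{\rm h}^2/32T_0$ | $1$ |
| $g^2T\ll\Delta_{\rm h}\ll T$ | $(\pi/8)\,g\Delta_{\rm h}$ | $1$ |
| $g^3T\ln(1/g)\ll\Delta_{\rm h}\ll g^2T$ | $(11\pi/8)\,g\Delta_{\rm h}$ | $11$ |
| $\Delta_{\rm h}\ll g^3T\ln(1/g)$ | $(8/\pi)(2I_1+I_2)\,g^4T\ln(1/g)$ | $\propto1/\Delta_{\rm h}$ |

The functions ${\rm Im}F_\pm$ are continuous and have finite limits at both ends, so they are bounded. Hence $\Gamma/\Delta_{\rm h}=O(g)$ for all $g^3T\ln(1/g)\lesssim\Delta_{\rm h}\lesssim T$. The Higgs mode stays sharp even when a thermal quasiparticle collides many times per period.

The ratio $\Gamma/\Delta_{\rm h}$ does not, however, stay small as the gap closes. In the last regime $\ddot h+2\Gamma_{\rm F}\dot h+\Delta_{\rm h}^2h=0$, and the mode becomes overdamped at

$$
\Delta_{\rm h}\simeq\Gamma_{\rm F}\propto(T^5/T_0^4)\ln(T_0/T).
$$

This scale is small because Eq. (10) removes the term of order $g^2T$.

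Near the transition, Eq. (8) gives $\Delta_{\rm h}^2\simeq48\zeta(3)gT^2(1-T/T_{\rm c})$. Collisions therefore take over at $1-T/T_{\rm c}\sim g^3$, and overdamping sets in at $1-T/T_{\rm c}\sim g^7\ln^2g$.

With the estimate (2), the two plateaus are $\Gamma/\Delta_{\rm h}\simeq0.065\,T/Jz$ and $0.71\,T/Jz$. They are well separated only for $g\ln(1/g)\ll1$. The working point $u=0.9$ proposed in Ref. [12] has $\Delta_{\rm h}\simeq1.7Jz$, so for $T\le0.5Jz$ it lies on the collisionless side.

### E. Other dimensions and exponents

For $d<\alpha<d+2$, the NG dispersion is $\omega^2=c^2k^{\alpha-d}$. Let $d_s=2d/(\alpha-d)$, and let $\Omega_d$ be the area of the unit sphere. Then $\int_{\mathbf k}=\mathcal N\int\omega^{d_s-1}d\omega$, with $\mathcal N=2\Omega_d/[(\alpha-d)(2\pi)^dc^{d_s}]$. Equation (9) gives

$$
\Gamma_{\rm B}=\frac\pi8\lambda\mathcal N\left(\frac{\Delta_{\rm h}}2\right)^{d_s-2}\coth\frac{\Delta_{\rm h}}{4T}, \tag{27}
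$$

which has the power law found in Ref. [12]. We can now state when this is the leading term.

At $T=0$, the loop parameter at energy $E$ is $w=\lambda\mathcal NE^{d_s-3}/4$, and $\Gamma_{\rm B}/\Delta_{\rm h}=\pi w/4$ at $E=\Delta_{\rm h}/2$. For $\alpha<5d/3$, $w$ vanishes with the gap and Eq. (27) is asymptotically exact. Otherwise one must use the O(2) flow equation $dw/d\ln(1/E)=(3-d_s)w-10w^2$ [21], as in the short-range problem [9]. It gives

$$
\frac{\Gamma}{\Delta_{\rm h}}\to\begin{cases}\pi/[40\ln(Jz/\Delta_{\rm h})], & \alpha=5d/3,\\[2pt] \pi(3-d_s)/40+O\big((3-d_s)^2\big), & \alpha\text{ slightly above }5d/3.\end{cases} \tag{28}
$$

At $T>0$, consider $d\ge2$ and $\alpha<3d/2$. Thermal loops are then infrared convergent and are controlled by $g=\lambda\mathcal NT^{d_s-3}$. The dispersion is still strictly subadditive, so Secs. III C and III D carry over with the new measure. The moments $\langle\chi,L_\pm\chi\rangle$ are dominated by $\omega\sim T$. For $g^2T\ll\Delta_{\rm h}\ll T$ they give $\Gamma_{\rm R}=C\,g^3T$, with a positive constant $C(d,\alpha)$.

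At fixed $0<T/T_{\rm c}<1$ we have $\Delta_{\rm h}^2\sim gT^2$, and therefore

$$
\Gamma_{\rm R}/\Gamma_{\rm B}\sim g^2(T/\Delta_{\rm h})^{d_s-3}\sim g^{(7-d_s)/2}. \tag{29}
$$

For $\alpha<9d/7$ this ratio diverges at the quantum critical point. Collisions then determine the linewidth at every fixed nonzero fraction of $T_{\rm c}$.

## V. Conclusion

We have obtained the leading-order linewidth of the Higgs mode of the dipolar spin-1 $XY$ model near its quantum critical point, from $T=0$ to the onset of overdamping. The suppression of damping found in Ref. [12] survives quasiparticle collisions, but the behavior as the gap closes changes. The damping ratio rises to eleven times its one-loop value, and the rate then saturates at a value proportional to $T^5\ln(1/T)$. For $d\geq2$ and $\alpha<9d/7$, collisions dominate even well below $T_{\rm c}$.

The friction (25) fixes the order-parameter kinetic coefficient, $1/2\Gamma_{\rm F}$, that theories of critical dynamics [15] take as input. We have not evaluated $I_1$, $I_2$, or the full crossover functions $F_\pm$ numerically, although Eqs. (14)–(16) define them without free parameters. Other open problems are the constant under the logarithm in Eq. (25) and the effect of the discrete spectrum of a finite array.

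## Appendix A: Derivation of the collision operators

The scattering amplitude is $\mathcal M_{abcd}=2\lambda(\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})$. The linearized collision integral has the standard quadratic form

$$
\begin{aligned}
\sum_a\int_{\mathbf k}n(1+n)\psi_a(L\psi)_a={}&\frac18\sum_{abcd}\int\prod_{i=1}^4\frac{d^2k_i}{(2\pi)^22\omega_i}\,(2\pi)^3\delta^2([\mathbf k])\,\delta([\omega])\,\mathcal M_{abcd}^2\\
&\times n_1n_2(1+n_3)(1+n_4)\,(\psi_{a1}+\psi_{b2}-\psi_{c3}-\psi_{d4})^2 ,
\end{aligned}\tag{A1}
$$

where numerical subscripts now label the four momenta.

Fix $a$. In the $+$ channel, the sum over $b,c,d$ gives $(36+3\times4)\lambda^2[\psi]^2=48\lambda^2[\psi]^2$. In the $-$ channel it gives $\lambda^2$ times

$$
\begin{aligned}
&36[\psi]^2+4(\psi_1+\psi_2+\psi_3+\psi_4)^2+4(\psi_1-\psi_2-\psi_3+\psi_4)^2+4(\psi_1-\psi_2+\psi_3-\psi_4)^2\\
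&\qquad=32[\psi]^2+16\sum_i\psi_i^2 .
\end{aligned}
$$

Energy conservation turns the Bose factors into $\prod_iTf(\omega_i)/\omega_i$.

The angular average of $(2\pi)^2\delta^2(\mathbf q-\mathbf k_1-\mathbf k_2)$ is the inverse area of the triangle with sides $q,k_1,k_2$. Set $U=q^2$, $U_\pm=(k_1\pm k_2)^2$, and $V_\pm=(k_3\pm k_4)^2$. The angular average of $(2\pi)^2\delta^2([\mathbf k])$ is then

$$
\frac4\pi\int\frac{dU}{\sqrt{(U_+-U)(U-U_-)(V_+-U)(U-V_-)}}=\frac{2K(m)}{\pi\sqrt{k_1k_2k_3k_4}} . \tag{A2}
$$

To evaluate the integral, take $|x|>|y|$, so that the roots are ordered as $U_+>V_+>U_->V_-$. The integral from $U_-$ to $V_+$ equals $2K(m)/\sqrt{(U_+-U_-)(V_+-V_-)}$, with

$$
1-m=\frac{(U_+-V_+)(U_--V_-)}{16k_1k_2k_3k_4}. \tag{A3}
$$

Substituting $k_i=\omega_i^2/c^2$ gives the parameter in Eq. (16).

Finally, $d\omega_1d\omega_2d\omega_3=2s^2ds\,dx\,dy$, and all remaining powers of $\omega_i$ cancel. In the normalization (12), the sums over components are multiplied by $g^2d\mu/(32\pi\lambda^2)$. This gives Eqs. (14) and (15).

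The domain $m\ge0$ is $|x|\le(1+y^2)/2$, $|y|\le(1+x^2)/2$. A ratio $\omega_i/s$ can vanish only at its four cusps $(\pm1,\pm1)$. Near $(1,1)$, put $\epsilon=1-x$. Then $1-m\simeq4(x-y)^2/\epsilon^4$, and $\int dy\,K\simeq\pi^2\epsilon^2/4$.

Using $[\chi]^2=(1-m)/[s^2(2+x^2+y^2)]$, we find

$$
I_1=2\int dx\,dy\,\frac{(1-m)K(m)}{2+x^2+y^2}\,B,\qquad I_2=2\int dx\,dy\,\frac{K(m)}{(1+x)^2}\,B, \tag{A4}
$$

where $B(x,y)=T^{-1}\int_0^\infty ds\prod_if(\omega_i)$. Concavity of $\ln f$ gives $f(2s)^2\le\prod_if(\omega_i)\le f(s)^4$, and hence $\pi^2/6\le B\le2\pi^2/3-2\pi^4/45$. The logarithmic singularity of $K$ at $|x|=|y|$ is integrable, and the cusp weight $\epsilon^2$ compensates $(1+x)^{-2}$. Both integrals are therefore finite and positive.

The same cusp weight determines the last term of Eq. (15). It gives $L_-=\frac23L_++\gamma(\omega)$, with

$$
\gamma(\omega)=2\pi g^2\omega\,[\ln(T/\omega)+O(1)]\qquad(\omega\ll T). \tag{A5}
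$$

## Appendix B: Diagonalization of the classical collision operator

Set $f=1$, $\tau=\ln\omega$, and $\Phi(\tau)=\omega\psi(\omega)$. The norm (12) becomes $\int|\Phi|^2d\tau$, and $\chi$ becomes the constant function $\Phi=1$. Let $P=-i\partial_\tau$. Expanding $\omega^{3/2}\psi$ in the waves $e^{ip\tau}$ and applying Parseval's identity to the $s$ integral in Eq. (14), we get

$$
L_+=g^2e^{\tau/2}a(P)\,e^{\tau/2}, \tag{B1}
$$

$$
a(p)=\frac3\pi\int dx\,dy\,K(m)\left|(1+x)^\beta+(1-x)^\beta-(1+y)^\beta-(1-y)^\beta\right|^2,\qquad\beta=-\tfrac32+ip .
$$

Near a cusp the squared modulus is $O((1+p^2)/\epsilon)$. The integral thus converges, and $a$ is continuous and polynomially bounded. It is strictly positive because $\omega^\beta$ is not an affine function. It stays away from zero as $|p|\to\infty$, because the cross terms average out on any compact subdomain. We may therefore define the real, smooth function

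$$
\vartheta(p)=-\frac12\int_{-\infty}^{\infty}dq\,[\tanh\pi(p-q)+\tanh\pi q]\,\ln a(q). \tag{B2}
$$

It satisfies $\vartheta(0)=0$ and is analytic for $|{\rm Im}\,p|<1/2$. The boundary values of $\tanh\pi(p-q)$ on the two edges of this strip differ by $2i\delta(p-q)$. Hence

$$
i[\vartheta(p+i/2)-\vartheta(p-i/2)]=\ln a(p).
$$

Now let $W=e^{i\vartheta(P)}$. Using $e^{\tau/2}G(P)=G(P+i/2)e^{\tau/2}$ for a function $G$ analytic in the strip, we obtain

$$
W^\dagger(g^2e^\tau)W=g^2e^{\tau/2}e^{-i\vartheta(P-i/2)}e^{i\vartheta(P+i/2)}e^{\tau/2}=L_+ . \tag{B3}
$$

The operator $W$ is unitary. It leaves $\Phi=1$ unchanged because $\vartheta(0)=0$. The spectral measure of $\chi$ is consequently the same for $L_+$ as for multiplication by $g^2\omega$, which gives Eq. (22) for $F_+$.

For $L_-$, fix the logarithm in Eq. (A5) at its value $\ell$ for the modes that relax at the rate $\Omega$. Then $L_-$ has the form (B1), with $a$ replaced by $\frac23a+2\pi\ell$. The result is again $\pi/2$, whatever the value of $\ell$. The variation of the logarithm over the contributing modes gives a relative correction $O(1/\ell)$, which vanishes as $\Omega/g^2T\to0$.

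It remains to check the replacement $f\to1$. With $\psi=-i\Omega(L-i\Omega)^{-1}\chi$, we have ${\rm Im}F=\langle\psi,L\psi\rangle/\Omega$, an integral of positive terms over collisions. For $f=1$ we have just shown that it converges, and its only scale is $s\sim\Omega/g^2$. The share of collisions with $s\gtrsim T$ therefore vanishes as $\Omega/g^2T\to0$.

At finite $T$, conservation of quasiparticle number and energy adds to $\psi$ in the $+$ channel a term $b_0+b_1\omega$, with $b_0\sim1/T$ and $b_1\sim1/T^2$. This term drops out of $[\psi]$. At $\omega\sim\Omega/g^2$ it is also negligible compared with $\chi$, so it does not change the limit.

## Appendix C: Logarithmic terms at two loops

For $g^2T\ll\Delta_{\rm h}\ll T$, the logarithm $\ell_0=\ln(T/\Delta_{\rm h})$ comes from modes with $\Delta_{\rm h}\ll\omega\ll T$. These modes could enter through real scattering or through virtual corrections to pair decay.

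In real scattering, such a mode takes up momentum but almost no energy. An outgoing low-frequency Higgs quantum is then at threshold, where its phase space vanishes. An outgoing NG quantum has $c^2q=\Delta_{\rm h}^2$. For it, the contact vertex and NG exchange add up to

$$
2\lambda-\frac{(2\lambda v)^2}{c^2q}=2\lambda\left(1-\frac{\Delta_{\rm h}^2}{c^2q}\right)=0 .
$$

The other diagrams are smaller than $\lambda$ by a factor $\Delta_{\rm h}/\omega$. Real scattering therefore gives no logarithm.

For the virtual corrections, let $M_{ab}=(r+\lambda\boldsymbol\phi^2)\delta_{ab}+2\lambda\phi_a\phi_b$ be the squared-mass matrix, with equilibrium value $M_0={\rm diag}(\Delta_{\rm h}^2,0)$. On the time scale $1/\Delta_{\rm h}$, the occupation matrix of these modes is frozen at $T(\omega^2+M_0)^{-1/2}$. Their energy density is $T\int_{\mathbf k}{\rm Tr}[(\omega^2+M_0)^{-1/2}(\omega^2+M)^{1/2}]$. Its field-dependent logarithmic part is

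$$
\delta V=-\frac{g\ell_0}{8\lambda}{\rm Tr}\,(M^2+2M_0M)=\frac12g\ell_0\Delta_{\rm h}^2\phi_2^2+(\text{a function of }\boldsymbol\phi^2). \tag{C1}
$$

For any potential that depends only on $\boldsymbol\phi^2$, the decay vertex equals $\Delta_{\rm h}^2/v$. The second term is therefore absorbed by using the physical $\Delta_{\rm h}$ and $\Psi$ in Eq. (17). The first term lowers the momentum of the emitted NG quanta to $c^2k=(\Delta_{\rm h}^2/4)(1-4g\ell_0)$. At fixed frequency ${\rm Im}\,\Pi_2$ is proportional to $k$, which gives Eq. (18).
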